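\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dc}{\delta_\mathrm{c}}
\newcommand{\wm}{w_\mathrm{min}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{\bf The Final State of Brane World Cosmologies\\ with a Bulk Scalar Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brane cosmologies with a supergravity style bulk potential are analysed
without assuming that the bulk is static. If the superpotential $W$ obeys a
slope bound, any scalar profile outside a marginally trapped surface generates
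an eternally expanding brane, with a smooth bulk between it and an event
horizon. If $\ln W$ is also convex with a minimum, the fate of the bulk is
governed by a sharp threshold. Let $\delta$ be the dimensionless curvature of
$\ln W$ at the minimum, and $-1/3<\omega\leq 1/3$ the late time equation of
state on the brane. For $\delta \geq (1-3\omega)/2$ every such solution,
however large, tends to Schwarzschild--anti-de Sitter space, and the dark
radiation is fixed by the final horizon area. For every smaller $\delta$ an
open set of solutions keeps its scalar hair for ever.
\end{abstract}

\section{Introduction}

The cosmology of a Randall--Sundrum brane~\cite{RS} is completely understood
when the bulk contains only a cosmological constant. The bulk is then
Schwarzschild--anti-de Sitter (AdS) space, and its mass appears in the
Friedmann equation as dark radiation~\cite{BDEL}. With a bulk scalar field this
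is no longer so. Waves travel to and from the brane, and the four-dimensional
equations do not close~\cite{MW}.

Davis~\cite{D1} found full solutions by taking the scalar to be a function of
the scale factor, $\phi=\phi(a)$, and using the first order equations associated
with a superpotential $W$~\cite{ST,DFGK}. In the viable cases $\phi$ rolls to a
minimum of $W$. These solutions have no dark radiation and no black hole, and
the examples worked out have naked singularities. The method was later extended
to all static bulks, including black holes, by reconstructing the potential
from the solution~\cite{D2}. For exponential potentials both static~\cite{CR} and
time dependent~\cite{LR,Ch,KT} exact families are known. More general bulks
have been described with a local mass function~\cite{MS} and evolved
numerically~\cite{code}. Without a brane, convergence to Schwarzschild--AdS has
been proved for small symmetric perturbations by a Klein--Gordon
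field~\cite{HS,DW}. None of these results says what a general solution of the
brane model does, or whether it resembles the solutions of ref.~\cite{D1}.

In this paper I will answer these questions for solutions with a bulk black
hole. The bulk potential and brane couplings are those of ref.~\cite{D1}, but
the assumption $\phi=\phi(a)$ is dropped. The solutions contain an arbitrary
function, which need not be small. The main result concerns superpotentials
with $\ln W$ convex, such as sums of two exponentials, and compares the numbers
\be
\delta = \frac{3}{\kappa^2 W}\frac{d^2W}{d\phi^2}\bigg|_\mathrm{min} \ ,
\qquad \dc = \frac{1-3\omega}{2} \ ,
\label{deltas}
\ee
where $\omega$ is the late time equation of state of the brane matter. The
solutions of ref.~\cite{D1} have $\phi \propto a^{-\delta}$ at large $a$. I
show that if $\delta<\dc$ this law survives the addition of a small black
hole, which then stays hairy. If $\delta\geq\dc$ any black hole at all removes
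the hair, and the whole exterior tends to the constant bulk solution of
ref.~\cite{BDEL}. To my knowledge neither the threshold nor the final state
theorem has been obtained before.

The field equations are given in section~\ref{sec eqs}, and rewritten in
section~\ref{sec dev} in terms of the deviation from the first order solutions.
The general solutions are constructed in section~\ref{sec glob}. The main
result, Theorem 2, is stated and proved in section~\ref{sec late}. It is applied
to exponential superpotentials in section~\ref{sec exp}, and its scope is
discussed in section~\ref{sec conc}.

\section{Brane Worlds in Null Coordinates}
\label{sec eqs}

The five-dimensional bulk has Lagrangian
$R/(2\kappa^2)-\frac12(\nabla\phi)^2-V$, with
\be
V = \frac18\left(\frac{dW}{d\phi}\right)^{\!2} - \frac{\kappa^2}{6}W^2 \ .
\ee
It is $Z_2$ symmetric about a homogeneous, isotropic and spatially flat brane.
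As in ref.~\cite{D1}, the brane energy density, pressure and scalar coupling are
\be
\rho_\mathrm{b} = W(1+\rho) \ , \qquad p_\mathrm{b} = W(p-1) \ , \qquad
\frac{\delta \cL_\mathrm{b}}{\delta\phi} = \frac{dW}{d\phi}(1+\rho) \ ,
\ee
where $a\,d\rho/da=-3(\rho+p)$. I take $\rho(a)$ to be smooth, positive, and
bounded as $a\to\infty$. Any excess tension is included in $\rho$.

It is convenient to define
\be
\psi = \frac{\kappa\phi}{\sqrt3} \ , \qquad w = \frac{\kappa^2 W}{6} \ , \qquad
g = \frac{w'}{w} \ , \qquad U = -\frac{2\kappa^2}{3}V = w^2(4-g^2) \ ,
\ee
where a prime means $d/d\psi$. Throughout the paper $w$ is smooth and
\be
\wm = \inf w > 0 \ , \qquad \gamma = \sup|g| < 2 \ , \qquad \sup|g'|<\infty \ .
\label{hyp}
\ee
The second condition keeps $V$ negative. It is the strict form of Gubser's
bound for an acceptable singularity~\cite{Gubser,KP}, imposed for all $\psi$.

The general metric with the symmetry of the brane is
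\be
ds^2 = -e^{\sigma}du\,dv + a^2 d\mathbf{x}^2 \ , \qquad a = e^A \ ,
\ee
with $X=(A,\psi,\sigma)$ depending on $u$ and $v$. Writing partial derivatives
as subscripts, the bulk equations consist of the wave equations
\begin{align}
A_{uv} &= -3A_uA_v - \tfrac14 e^\sigma U \ , \label{eA}\\
\psi_{uv} &= -\tfrac32(A_u\psi_v + A_v\psi_u) + \tfrac18 e^\sigma U' \ ,
\label{epsi}\\
\sigma_{uv} &= 6A_uA_v - 3\psi_u\psi_v + \tfrac14 e^\sigma U \ , \label{esig}
\end{align}
and the constraints
\be
(e^{-\sigma}a_u)_u = -e^{-\sigma}a\psi_u^2 \ , \qquad
(e^{-\sigma}a_v)_v = -e^{-\sigma}a\psi_v^2 \ .
\label{con}
\ee

The brane is placed at $u=v$, and the bulk at $u>v$. Rays of constant $v$ leave
the brane and will be called ingoing. Rays of constant $u$ are outgoing. Brane
values carry a subscript 0, dots are derivatives with respect to the brane's
proper time $t$, and $H=\dot A_0$. With
$\partial_n = e^{-\sigma/2}(\partial_v-\partial_u)$, the jump conditions are
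\be
\partial_n A = w(1+\rho) \ , \qquad \partial_n\psi = -w'(1+\rho) \ , \qquad
\partial_n\sigma = 2w(1-2\rho-3p) \ .
\label{jump}
\ee
The first of these gives, on the brane,
\be
2e^{-\sigma/2}A_v = H + w(1+\rho) \ , \qquad
2e^{-\sigma/2}A_u = H - w(1+\rho) \ .
\label{Auv0}
\ee

It is enough to impose the first constraint on one ingoing ray. To see this,
let $\Gamma_1=A_{uu}+A_u^2-\sigma_uA_u+\psi_u^2$, and let $\Gamma_2$ be the same
expression with $u \to v$. The wave equations imply
$(a^3\Gamma_1)_v=(a^3\Gamma_2)_u=0$, while on the brane \eqref{jump} gives
\be
e^{-\sigma}(\Gamma_2-\Gamma_1) = \frac{d}{dt}\partial_nA
+ H\left(\partial_nA-\tfrac12\partial_n\sigma\right)
+ \dot\psi\,\partial_n\psi = 0 \ .
\ee

\section{Deviation from the First Order Solutions}
\label{sec dev}

Define functions $f$, $m$, $\mu$ and a one-form $\vartheta$ by
\be
w^2 f = -4e^{-\sigma}A_uA_v \ , \qquad m = 1-f \ , \qquad \mu = a^4 m \ ,
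\qquad \vartheta = d\psi + g\,dA \ .
\ee
The product $w^2f$ is the function $\mathcal{F}$ of ref.~\cite{D1}, and the
solutions found there are those with $m=0$ and $\vartheta=0$. For any solution,
\eqref{jump} implies that $\vartheta(\partial_n)=0$ on the brane.

Where $A_u<0<A_v$, put
\be
P = \frac{\psi_u}{A_u}+g \ , \qquad Q = \frac{\psi_v}{A_v}+g \ , \qquad
k = \frac{e^\sigma w^2}{4|A_u|} \ , \qquad c = A_v = kf \ .
\ee
I will use $(v,A)$ as coordinates. Then $\partial_A=A_u^{-1}\partial_u$ acts
along ingoing rays, and the derivative along outgoing rays is
$L=\partial_v|_A+c\,\partial_A$. The combination $cQ=\vartheta(L)$ remains
smooth if $c$ vanishes. The first constraint and \eqref{eA} become
\be
(\ln k)_A = 1+P^2-g^2 \ , \qquad c_A = -3c+k(4-g^2) \ .
\label{kc}
\ee
Since $f=c/k$, these imply
\be
m_A = (1-m)P^2-(4-g^2)m \ .
\label{meq}
\ee
The same equation holds along outgoing rays with $Q$ in place of $P$. Hence
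\be
\mu_A = a^4fP^2+g^2\mu \ , \qquad L\mu = c\left(a^4fQ^2+g^2\mu\right) \ .
\label{mu}
\ee
These sums of squares reflect the positive energy theorem of Boucher and
Townsend~\cite{BT}. The related fact that a superpotential implies a Penrose
inequality is proved for spherical symmetry in ref.~\cite{EN}.

Next, \eqref{eA}, \eqref{epsi} and $U'=2gU-2w^2gg'$ show that the components of
$\vartheta$ obey
\be
\partial_u\vartheta_v = -\tfrac32A_u\vartheta_v
- \left(\tfrac32-g'\right)A_v\vartheta_u - \tfrac14e^\sigma w^2mgg' \ ,
\ee
and the same equation with $u\leftrightarrow v$. Writing
$\cL F = LF+c_AF=\partial_vF|_A+(cF)_A$, this pair is
\begin{align}
(cQ)_A &= -\tfrac32cQ-\left(\tfrac32-g'\right)cP+kmgg' \ , \label{Qeq}\\
\cL P &= -\tfrac32cP-\left(\tfrac32-g'\right)cQ+kmgg' \ . \label{Peq}
\end{align}
All of these equations keep their form when $v$ is reparametrised.

On the brane, \eqref{Auv0} gives the Friedmann equation
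\be
H^2 = w_0^2(2\rho+\rho^2)+\frac{\cC}{a_0^4} \ , \qquad \cC = w_0^2\mu_0 \ .
\label{Fried}
\ee
Let $\theta=d\psi_0/dA_0+g$. Because $\vartheta(\partial_n)=0$, the form
$\vartheta$ takes the value $H\theta$ on both null vectors
$\partial_t\pm\partial_n$. Adding the ingoing and outgoing versions of
\eqref{meq} then gives
\be
\frac{dm_0}{dA_0} = -(2\rho+\rho^2+m_0)\theta^2-(4-g^2)m_0 \ ,
\label{m0}
\ee
or equivalently
\be
\frac{d\cC}{dA_0} = -a_0^4w_0^2(2\rho+\rho^2)\theta^2
-\cC\left(\frac{d\psi_0}{dA_0}\right)^{\!2} \ .
\label{dC}
\ee

\section{General Solutions with a Horizon}
\label{sec glob}

The initial data consist of two numbers $0<a_\rh<a_\ri$ and an arbitrary smooth
profile $\psi=\Psi(A)$ for $A_\rh\leq A\leq A_\ri$. They are placed on the
ray $v=0$, with $A=A_\ri-u$ and $0\leq u\leq u_\rh=A_\ri-A_\rh$. The inner end is
taken to be marginally trapped, so $m=1$ there. Equation \eqref{meq} then
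determines $m$, and gives $0<m<1$ on the rest of the ray. The initial value of
$H$ is the positive root of \eqref{Fried}. It is less than $w_0(1+\rho)$, so
\eqref{Auv0} fixes $\sigma$ at the brane, and the first constraint fixes it
along the ray.

The marginally trapped surface is a mild requirement. Suppose $\Psi$ is given
all the way down to $a=0$, and $m\in[0,1)$ is chosen at the brane. Two solutions
of the linear equation \eqref{meq} separate at least as fast as
$a^{\gamma^2-4}$ when $a\to0$. Thus, with at most one exception for each
profile, the choice leads either to negative $m$ or to data of the above kind.

The solutions of ref.~\cite{D1} are such exceptions. Their profiles have $P=0$.
If we keep the profile and impose $m=1$ at $a_\rh$, then \eqref{meq} gives
\be
\cC_\ri = a_\rh^4w_\rh w_\ri
\leq w_\ri^2a_\ri^{\gamma^2}a_\rh^{4-\gamma^2} \ ,
\label{small}
\ee
which is arbitrarily small when $a_\rh$ is.

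\medskip\noindent{\bf Theorem 1.} {\it Assume \eqref{hyp}. Each set of data
determines a unique smooth solution on a region $0\leq v\leq u<u_*$, with
$u_*\leq u_\rh$, in which the brane has infinite proper time, $H>0$ and
$a_0\to\infty$. The solution extends smoothly to the event horizon $u=u_*$,
$v<u_*$. Throughout this region $a\geq a_\rh$ and $W$ is bounded. The
coefficient $\cC$ is non-increasing, and has a limit $\cC_\infty>0$.}
\medskip

This region, which I will call the exterior, contains everything after the
initial ray that can be seen from the brane. So no naked singularity forms. The
proof follows the strategy used for spherical collapse in
refs.~\cite{Chr,Daf}, together with a redshift estimate of the type used in
ref.~\cite{DR}. Below, $C$ denotes constants depending only on $W$, $\rho$ and
the data, and $x\asymp y$ means $y/C\leq x\leq Cy$.

\subsection{Local solutions}

The wave equations contain no terms quadratic in $X_u$ or quadratic in $X_v$,
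and \eqref{jump} gives $X_v$ on the brane in terms of $X$ and $X_u$. We can
therefore find $X_u$ by integrating a linear equation from the initial ray, and
$X_v$ by integrating a linear equation from the brane. The usual Picard
iteration gives a unique smooth solution on a small triangle
$0\leq v\leq u\leq u_1$. It also extends a smooth solution on any closed
triangle with $u_1<u_\rh$, first to a thin strip beyond $u=u_1$ and then to the
remaining corner. Higher derivatives obey linear equations, so they are bounded
whenever $X$, $X_u$ and $X_v$ are. Let $u_*$ be the supremum of the $u_1$ that
can be reached.

\subsection{Uniform bounds}

Equation \eqref{eA} reads $(a^3A_u)_v=-a^3e^\sigma U/4<0$, so $A_u<0$
everywhere. As long as $H\geq0$, we have $A_v>0$ on the brane, and the second
constraint carries this back along outgoing rays. Then $f>0$, and by \eqref{mu}
$\mu$ increases with $a$ along both families of rays. In particular
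$\mu\geq a_\rh^4$ and $a\geq a_\rh$. Now \eqref{Fried} shows that $H$ can never
reach zero.

By \eqref{dC} the coefficient $\cC$ does not increase, so
\be
a_\rh^4\leq\mu\leq\cC_\ri/\wm^2 \ , \qquad
\wm^2a_\rh^4\leq w_0^2a_\rh^4\leq\cC\leq\cC_\ri \ .
\ee
Integrating \eqref{dC} also gives
\be
\int a_0^4\rho\,\theta^2\,dA_0\leq\frac{\cC_\ri}{2\wm^2} \ , \qquad
\int\left(\frac{d\psi_0}{dA_0}\right)^{\!2}dA_0\leq C \ .
\label{diss}
\ee
Equation \eqref{m0} shows that $f_0$ increases, and hence
\be
w_0(1+\rho)-H=\frac{w_0^2f_0}{w_0(1+\rho)+H}\asymp1 \ .
\label{gap}
\ee
Fix $a_1\geq\max(a_\ri,1)$ with $a_1^4\geq2\sup\mu$, so that $f\geq1/2$ for
$a\geq a_1$. From \eqref{mu},
\be
\int(a^4fP^2+g^2)\,dA\leq C \ , \qquad \int(a^4fQ^2+g^2)\,dA\leq C
\label{energy}
\ee
on every ingoing and every outgoing ray respectively.

These bounds degenerate where $f$ is small. To deal with this, parametrise an
outgoing ray by $d\xi=k\,dv$, so that $dA=f\,d\xi$. Equations \eqref{kc} and
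\eqref{Peq} give
\be
\left(\frac{d}{d\xi}+4-g^2\right)(a^{-3/2}P)
= a^{-3/2}\left[mgg'-\left(\tfrac32-g'\right)fQ\right] \ .
\ee
The damping is at least $4-\gamma^2$. The first source is bounded, and the second
is square integrable, since $\int f^2Q^2d\xi=\int fQ^2dA\leq C$. Therefore
\be
|P|\leq Ca^{3/2} \ .
\label{red}
\ee
Using \eqref{red} for $a\leq a_1$ and \eqref{energy} for $a\geq a_1$, we find
$\int(|P|+P^2+g^2)\,dA\leq C$ on ingoing rays. As $(\ln w)_A=g(P-g)$, it follows
that $w\asymp1$.

Define an advanced time $\eta(v)$ by $d\eta=k_0\,dv/a_0$, and a function $N$ by
$k\,dv=aN\,d\eta$. Then $N=1$ on the brane, and \eqref{Auv0}, \eqref{kc} and
\eqref{gap} give
\be
(\ln N)_A=P^2-g^2 \ , \qquad N\asymp1 \ , \qquad
\frac{d\eta}{dt}=\frac{w_0^2}{2a_0[w_0(1+\rho)-H]}\asymp\frac1{a_0} \ .
\label{N}
\ee

\subsection{Completeness of the brane}

Suppose that the total proper time is finite. Since $H$ is bounded, so is $a$.
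Then $\psi_0$ is bounded by \eqref{diss}, and $\psi$ is bounded by \eqref{red}.
Equation \eqref{eA} gives
\be
\partial_v\ln(a^3|A_u|)=k(4-g^2) \ ,
\ee
and $\int k\,dv\leq Ct$ by \eqref{N}. So $|A_u|$ is bounded above and away from
zero. The same is then true of $e^\sigma$, on the brane by \eqref{Auv0} and
\eqref{gap}, and in the bulk because $k=Nk_0a/a_0$.

Thus $X$, $A_u$, $A_v=kf$ and $\psi_u=(P-g)A_u$ are bounded. Integrating
\eqref{epsi} from the brane bounds $\psi_v$, and then \eqref{esig} bounds
$\sigma_u$ and $\sigma_v$. The solution is therefore smooth on the closed
triangle $u\leq u_*$, and $A_v>0$ there as before. Since $A_v=0$ at the
marginally trapped surface, $u_*<u_\rh$. The solution can then be extended,
which contradicts the definition of $u_*$.

So the proper time is infinite, and $H^2\geq2\wm^2\rho$ forces
$a_0\to\infty$. The same estimates apply on each region $v\leq v_1<u_*$, and give
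the smooth extension to the horizon. This proves Theorem 1.

\section{Late Time Behaviour of the Bulk}
\label{sec late}

I now assume that $\ln w$ is convex with a minimum at $\psi=0$, and that the
matter is of the kind which gives decelerated expansion:
\be
g(0)=0 \ , \qquad g'>0 \ , \qquad
\rho\asymp a^{-3(1+\omega)} \quad (a\geq a_\ri) \ , \qquad
-\tfrac13<\omega\leq\tfrac13 \ .
\label{hyp2}
\ee
Any mixture of dust and radiation is allowed. The numbers in \eqref{deltas} are
$\delta=g'(0)>0$ and $0\leq\dc<1$. The letter $\nu$ will denote any number with
$0<\nu\leq\delta$ and $\nu<2$, and constants may depend on it.

From here on $k$, $c$, $L$ and $\cL$ refer to the coordinates $(\eta,A)$. Thus
$k=aN$, $c=aNf$, and the metric is
\be
ds^2=\frac{4N}{w^2}\left[d\eta\,da
-Na^2\left(1-\frac{\mu}{a^4}\right)d\eta^2\right]+a^2d\mathbf{x}^2 \ .
\label{EF}
\ee
For constant $N$, $w$ and $\mu$ this is Schwarzschild--AdS space. Values on the
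event horizon carry a subscript H.

\medskip\noindent{\bf Theorem 2.} {\it Assume \eqref{hyp} and \eqref{hyp2}. For
every solution in Theorem 1, $\eta\to\infty$ and $a_\rH$ increases to a finite
limit $a_\infty$.

(a) If $\delta<\dc$, then $a_0^\delta\psi_0$ has a finite limit $\chi_\infty$.
It is non-zero if $\psi_0\neq0$ initially and $\cC_\ri$ is less than a positive
constant depending only on $W$, $\rho$, $a_\ri$ and the initial $\psi_0$.
Whenever $\chi_\infty\neq0$, every late time limit of the bulk is a static black
hole with a non-constant scalar field, and $\cC_\infty>\wm^2a_\infty^4$.

(b) If $\delta\geq\dc$, then for all data
\be
a^\nu\psi\to0 \ , \qquad \mu\to a_\infty^4 \ , \qquad N\to1
\label{final}
\ee
as $\eta\to\infty$, uniformly from the horizon to the brane. Moreover
$\cC_\infty=\wm^2a_\infty^4$.}
\medskip

The limits in part (a) are those constructed in section~\ref{ss static}. Before
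that, I collect some facts which hold for all $\delta$.

Equations \eqref{Fried} and \eqref{N} give
\be
\frac{dA_0}{d\eta}\asymp a_0H\asymp a_0^{\dc-1} \ ,
\label{rate}
\ee
so $\eta\to\infty$. An outgoing ray with $a\geq a_1$ has $La\geq a^2/C$, and so
lasts for only a finite range of $\eta$. The horizon lasts for all $\eta$.
Hence $a_\rH<a_1$, and the limit $a_\infty$ exists. The first bound in
\eqref{diss} becomes
\be
\int a_0^{2\dc}\theta^2\,dA_0\leq C_0\,\cC_\ri \ ,
\label{diss2}
\ee
where $C_0$ depends only on $W$, $\rho$ and $a_\ri$.

Since $w$ is bounded in the exterior, so is $\psi$, and hence $g'\asymp1$. Let
\be
Z(\psi)=\psi\exp\int_0^\psi\left(\frac{\delta}{g(x)}-\frac1x\right)dx \ ,
\qquad \chi=a^\delta Z(\psi) \ .
\ee
The function $Z$ is a diffeomorphism of the real line with $Z'(0)=1$ and
$gZ'=\delta Z$. Therefore
\be
d\chi=a^\delta Z'\vartheta \ ,
\label{chi}
\ee
and $\chi$ is constant for the solutions of ref.~\cite{D1}. Integrate \eqref{chi}
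along outgoing rays from $a=a_1$. By \eqref{energy} and the Cauchy--Schwarz
inequality $\int a^\nu|Q|\,dA\leq C$ there, so
\be
|\psi|\leq Ca^{-\nu} \ .
\label{decay}
\ee
Integrating along ingoing rays from the brane instead gives
\be
|\chi-\chi_0(\eta)|\leq Ca^{\delta-2} \qquad (a\geq a_1 \ , \ \ \delta<2) \ .
\label{chi0}
\ee

\subsection{Approach to a static bulk}
\label{ss static}

I will show that for each fixed $r\geq a_1$
\be
\int_{\eta_1}^{\eta_1+1}\!\!\int_{a\leq r}c\,|Q-P|\,dA\,d\eta\to0
\qquad\text{as}\quad\eta_1\to\infty \ .
\label{static}
\ee
Since $c(Q-P)=\partial_\eta\psi$, the integral equals $\int|d\psi\wedge dA|$. So
\eqref{static} says that the relation $\phi=\phi(a)$ emerges from the evolution.
The idea is that, in boosted Kruskal coordinates, the late time solution has
nearly constant characteristic data.

Let $s$ be the affine parameter on the horizon given by $ds=e^\sigma dv$, with
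$s=1$ initially. Equation \eqref{eA} gives $|A_u|\asymp s$ there, and the
definition of $N$ then gives $ds/d\eta\asymp s$. By \eqref{con}, $a_\rH(s)$ is
concave. It is also non-decreasing and bounded, so $s\,da_\rH/ds\to0$.

Take any sequence $\eta_j\to\infty$, and let $s_j=s(\eta_j)$. Choose
$\epsilon_j\to0$ so slowly that $\epsilon_js_j\to\infty$ and
$s_j(da_\rH/ds)(\epsilon_js_j)\to0$. Put $\hat v=s/s_j-\epsilon_j$. Let $\hat u$
be the affine parameter on the ray $\hat v=0$ which vanishes at the horizon and
has $d\hat u=s_j\,du$ there. In these coordinates $\sigma=0$ on both axes, and
the exterior has $\hat u\leq0$. The constraints on the two axes give
\be
|a_{\hat u}|+\int_{\hat u}^0a\psi_{\hat u}^2\,d\hat u=|a_{\hat u}(0,0)|
\leq C\epsilon_j \ , \qquad
a_{\hat v}+\int_0^{\hat v}a\psi_{\hat v}^2\,d\hat v=a_{\hat v}(0,0)\to0 \ .
\ee
Along a subsequence, the values of $X$ on the axes therefore converge to
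constants $(\ln a_\infty,\bar\psi_\rH,0)$, in the Sobolev norm $H^1$ on bounded
intervals.

Let $\bar X$ be the solution with these constant data. By uniqueness it is boost
invariant, so it depends only on $z=-\hat u\hat v$. It is a static black hole,
with $P=Q$, and \eqref{Qeq} reduces to
\be
fP_A=-(4-g^2-fg')P+mgg' \ .
\ee
By \eqref{meq} we have $0<f<1$ outside its horizon. By \eqref{hyp},
$|P|_A\leq C|P|$ whenever $|P|$ is large. So $\bar X$ can be continued to
arbitrarily large $a$.

Choose $z_1$ with $\bar a(z_1)=2r$. Since $ds/d\eta\asymp s$, there is a $v_1$
such that $1/2\leq\hat v\leq v_1$ for $\eta_j\leq\eta\leq\eta_j+1$ and large $j$.
Let $\cD$ be the compact set
\be
-2z_1\leq\hat u\leq0\leq\hat v\leq v_1 \ , \qquad z\leq z_1 \ .
\ee
On the part of $\cD$ lying in the exterior, the difference $Y=X-\bar X$ obeys
\be
|Y_{\hat u\hat v}|\leq C\left(|Y|+|Y_{\hat u}|+|Y_{\hat v}|
+|Y_{\hat u}||Y_{\hat v}|\right)
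\label{Y}
\ee
as long as $|Y|\leq1$, with $C$ now depending on $r$. Define
\be
\cN=\Big\|\sup_{\hat v}e^{-\lambda(\hat v-\hat u)}|Y_{\hat u}|\Big\|_{L^2(d\hat u)}
+\Big\|\sup_{\hat u}e^{-\lambda(\hat v-\hat u)}|Y_{\hat v}|\Big\|_{L^2(d\hat v)} \ ,
\ee
and let $d_j\to0$ be the $H^1$ norm of $Y$ on the axes. Then
$e^{-\lambda(\hat v-\hat u)}|Y|\leq C(d_j+\cN)$. Integrating \eqref{Y} from the
axes and using Cauchy--Schwarz gives
\be
\cN\leq Cd_j+C\lambda^{-1/2}\cN+C_\lambda\cN^2 \ ,
\ee
where only $C_\lambda$ depends on $\lambda\geq1$. Fix $\lambda$ large, and apply
this on the subsets $\hat v-\hat u\leq\tau$ with $\tau$ increasing from zero. For
large $j$, continuity gives $\cN+\sup|Y|\leq Cd_j$.

In particular $a$ is bounded on this set. As $a_0\to\infty$, the brane does not
meet $\cD$ for large $j$, and $X\to\bar X$ on all of $\cD$. We then have $a>r$ on
$z=z_1$, so $\cD$ contains the integration region of \eqref{static} with
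$\eta_1=\eta_j$. Finally, $\cN\to0$ implies that
$\int_\cD|\psi_{\hat u}A_{\hat v}-\psi_{\hat v}A_{\hat u}|\,d\hat u\,d\hat v$
tends to its value for $\bar X$, which is zero. The sequence was arbitrary, so
\eqref{static} follows.

\subsection{Shallow minimum, $\delta<\dc$}
\label{ss hair}

On the brane \eqref{chi} reads $d\chi_0/dA_0=a_0^\delta Z'\theta$. By
\eqref{diss2} and Cauchy--Schwarz,
\be
\int_{A_\ri}^\infty a_0^\delta|\theta|\,dA_0
\leq a_\ri^{\delta-\dc}\left[\frac{C_0\,\cC_\ri}{2(\dc-\delta)}\right]^{1/2} \ .
\label{var}
\ee
Thus $\chi_0$ has a limit $\chi_\infty$. Since $\psi_0\to0$, this is also the
limit of $a_0^\delta\psi_0$.

Suppose the initial value $\chi_\ri$ is non-zero. As long as
$|\chi_0-\chi_\ri|\leq|\chi_\ri|/2$, the value of $|Z|$ on the brane is at most
$3/2$ times its initial value. So $Z'$ is bounded by a constant depending only on
$W$ and the initial $\psi_0$. For small enough $\cC_\ri$, \eqref{var} then gives
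$|\chi_0-\chi_\ri|\leq|\chi_\ri|/4$. By continuity this holds for all time, and
$\chi_\infty\neq0$. These conditions hold on an open set of data, which by
\eqref{small} is not empty.

If $\chi_\infty\neq0$, then \eqref{chi0} shows that each limit $\bar X$ has
$a^\delta\psi\to\chi_\infty$ as $a\to\infty$. Its scalar field is therefore not
constant. Also $\mu_0-\mu_\rH\geq\int g^2\mu\,dA$ stays away from zero.

For every $\delta$, the limit of this difference is
\be
\lim_{\eta\to\infty}(\mu_0-\mu_\rH)=\frac{\cC_\infty}{\wm^2}-a_\infty^4 \ .
\label{Delta}
\ee
Indeed $\psi_0\to0$ by \eqref{decay}, which gives the first term. The quantity
$\mu_\rH=a_\rH^4(1-f_\rH)$ is monotonic, and $\int f_\rH\,d\eta$ is finite because
$dA_\rH/d\eta\asymp f_\rH$. This gives the second term, and completes the proof
of part (a).

\subsection{Steep minimum, $\delta\geq\dc$}
\label{ss bald}

The aim is to show that \eqref{Delta} vanishes. The result \eqref{static} is not
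enough, since energy could remain in static hair, or travel outwards with the
brane. I will exclude these possibilities with two identities, both of which
follow directly from \eqref{kc}, \eqref{Qeq} and \eqref{Peq}. For any function
$h$,
\be
\cL(a^3hP)+(a^3hcQ)_A
=a^3\left[P\,Lh+cQ\,h_A+hg'c(P+Q)+2hkmgg'\right] \ ,
\label{vir}
\ee
and
\begin{multline}
\cL(a^3P^2)+(a^3cQ^2)_A=-Na^4\big[(1+3m-g^2)(P^2+Q^2)\\
+(6-4g')fPQ-2mgg'(P+Q)\big] \ .
\label{mor}
\end{multline}
The first is a time dependent version of Bekenstein's no-hair
identity~\cite{Bek}, and the second is of Morawetz type~\cite{Mor}. They are
integrated from the horizon to the brane using
\be
\frac{d}{d\eta}\int F\,dA=\int(\cL F+J_A)\,dA-\left[\tilde cF+J\right]_0+J_\rH \ ,
\label{stokes}
\ee
where $\tilde c=c-dA_0/d\eta$. On the brane $\tilde c=-A_u\,du/d\eta>0$, and the
condition $\vartheta(\partial_n)=0$ is $\tilde cP+cQ=0$.

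\paragraph{Averages.}
Let $[\eta_n,\eta_n+T_n]$ be the interval on which $n\leq A_0\leq n+1$. By
\eqref{rate}, $T_n\asymp e^{(1-\dc)n}$ and $d\eta\asymp T_n\,dA_0$ on it. Define
\be
\av{G}=\frac2{T_n}\int_{\eta_n}^{\eta_n+T_n}G\,
\sin^2\frac{\pi(\eta-\eta_n)}{T_n}\,d\eta \ .
\ee
Integration by parts gives
\be
\left|\av{dG/d\eta}\right|\leq\frac{2\pi}{T_n}\av{G^2}^{1/2} \ .
\label{parts}
\ee
By \eqref{diss2} the numbers $\langle a_0^{2\dc}\theta^2\rangle$ are summable in
$n$. We can therefore restrict $n$ to a subsequence on which
\be
n\av{a_0^{2\dc}\theta^2}\to0 \ .
\label{quiet}
\ee
Equation \eqref{mu} implies
$Na^4f^2Q^2\leq a^{-1}L\mu=\partial_\eta(\mu/a)+Nf\mu_A$. Since $\int\mu\,dA/a$
and $\int\mu_A\,dA$ are bounded, this and \eqref{energy} give
\be
\av{\int_{a\geq a_1}a^4(P^2+Q^2)\,dA}\leq C \ .
\label{aven}
\ee

For $\ell>\ln a_1$, let $\zeta(A)$ be 0 for $A\leq\ell$, 1 for $A\geq2\ell$, and
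linear in between. The far and near parts of the bulk are measured by
\begin{gather}
\cE=\av{\int\zeta Na^4(P^2+Q^2)\,dA} \ , \qquad
\cX=\av{\int\zeta Na^4PQ\,dA} \ , \\
\cB=\av{\int(1-\zeta)Ng'\left(a^4fP^2+g^2\mu\right)dA} \ .
\end{gather}
Note that $\cB\geq0$ and $|\cX|\leq\cE/2$. I write $o(1)$ for a quantity whose
modulus vanishes when we take $\limsup_{n\to\infty}$ and then $\ell\to\infty$.

\paragraph{The Morawetz identity.}
Use \eqref{stokes} with $F=\zeta a^3P^2$ and $J=\zeta a^3cQ^2$, and average. The
bracket at the brane is non-negative, and $\int F\,dA$ is bounded. By
\eqref{aven} the term containing $\zeta_A$ is at most $C/\ell$. By \eqref{decay},
$m$, $g$ and $g'-\delta$ are all $O(a^{-\nu})$. The last term of \eqref{mor} is at
most $C(|P|+|Q|)$, and contributes $O(e^{-2\ell})$. Hence
\be
\cE+(6-4\delta)\cX\leq o(1) \ .
\label{I}
\ee

\paragraph{The identity with $h=g$.}
Here $Lh=g'c(Q-g)$ and $h_A=g'(P-g)$, so the right-hand side of \eqref{vir} is
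\be
2Ng'\left(a^4fPQ+g^2\mu\right) \ .
\ee
In the near part, \eqref{red} and \eqref{static} allow $Q$ to be replaced by $P$.
The averaged integral is thus $2\cB+2\delta\cX+o(1)$. The brane term in
\eqref{stokes} vanishes. The horizon term has
$J_\rH\,d\eta=a^3(d\ln w+g^2dA)$. Since $a_\rH$ is monotonic and bounded, $J_\rH$
is the derivative of a bounded function, and its average tends to zero.

It remains to apply \eqref{parts} to $G=\int a^3gP\,dA$. For $\nu<1$,
\eqref{red}, \eqref{decay} and Cauchy--Schwarz give
\be
\av{G^2}^{1/2}\leq C_\ell+Ce^{(1-\nu)n}\cE^{1/2} \ .
\ee
If $\delta>\dc$ we can take $\nu>\dc$, and this is negligible compared with
$T_n$. If $\delta=\dc$ we take $\nu=\dc$. Therefore
\be
\cB+\delta\cX\leq o(1)+
\begin{cases} 0 & \delta>\dc \\ C\cE^{1/2} & \delta=\dc \ . \end{cases}
\label{II}
\ee
This is the only step which uses $\delta\geq\dc$.

\paragraph{The far region.}
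I claim that $\cE=o(1)$. If $\delta>3/2$, then \eqref{II} gives $\cX\leq o(1)$, and
the claim follows from \eqref{I}. If $1<\delta\leq3/2$, the left-hand side of
\eqref{I} is at least $(2\delta-2)\cE$, and again the claim follows.

If $\delta\leq1$, take $h=a^{-\delta}(\chi-\chi_0)$. This vanishes on the brane,
and $|h|\leq Ca^{-2}$ by \eqref{chi0}. Its derivatives are $h_A=Z'P-\delta h$ and
$Lh=c(Z'Q-\delta h)-a^{-\delta}d\chi_0/d\eta$. The right-hand side of \eqref{vir}
becomes
\be
2Z'Na^4fPQ+(g'-\delta)hNa^4f(P+Q)+2hN\mu gg'
-a^{3-\delta}P\frac{d\chi_0}{d\eta} \ .
\label{vir2}
\ee
Use \eqref{stokes} with $F=\zeta a^3hP$ and $J=\zeta a^3hcQ$. There are no
boundary terms, and $\int F\,dA$ is bounded. By \eqref{aven} and Cauchy--Schwarz,
the term containing $\zeta_A$ is $O(\ell^{-1/2})$, and the two middle terms of
\eqref{vir2} contribute $O(e^{-\nu\ell})$. The first term contributes
$2\cX+o(1)$. For the last one, \eqref{rate}, \eqref{chi} and \eqref{energy} give
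\be
\left|\frac{d\chi_0}{d\eta}\right|\leq Ca_0^{\delta+\dc-1}|\theta| \ , \qquad
\int\zeta a^{3-\delta}|P|\,dA\leq Ca_0^{1-\delta}A_0^{1/2} \ .
\ee
The average of the product tends to zero by \eqref{quiet}. So $\cX=o(1)$, and
\eqref{I} gives $\cE=o(1)$ in this case too.

\paragraph{Convergence.}
In all cases we now have $\cX=o(1)$, and so $\cB=o(1)$ by \eqref{II}. From
\eqref{mu} and \eqref{decay},
\be
\av{\mu_0-\mu_\rH}\leq C\left(\cB+\cE+e^{-2\nu\ell}\right)=o(1) \ .
\ee
The limit \eqref{Delta} is known to exist, so it must be zero. This proves
$\cC_\infty=\wm^2a_\infty^4$, and removes the need for averages and
subsequences. As $\eta\to\infty$, we have $\mu\to a_\infty^4$ uniformly, and
\be
\int_{A_\rH}^{A_0}\left(a^4fP^2+g^2\right)dA\to0 \ .
\label{zero}
\ee

For $a\leq2a_1$ the derivative $\psi_A$ is bounded, so \eqref{zero} forces
$\psi\to0$ uniformly there. Integrating \eqref{chi} outwards along the ingoing
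ray gives
\be
a^\nu|\psi|\leq C|\psi|_{a=a_1}+C\int_{a\geq a_1}a^\nu|P|\,dA\to0
\ee
for $a\geq a_1$. Lastly, $P$ is bounded near the horizon, and $f$ tends uniformly
to $1-a_\infty^4/a^4$. So \eqref{zero} implies $\int P^2dA\to0$, and \eqref{N}
gives $N\to1$. This completes the proof of Theorem 2.

\section{Application to Exponential Superpotentials}
\label{sec exp}

The main viable family in ref.~\cite{D1} is
\be
W\propto\frac{e^{-\alpha_1\phi}}{\alpha_1}+\frac{e^{\alpha_2\phi}}{\alpha_2} \ ,
\qquad \alpha_1\geq\alpha_2>0 \ .
\ee
With $\gamma_j=\sqrt3\,\alpha_j/\kappa$, we find
\be
-\gamma_1<g<\gamma_2 \ , \qquad g'=(\gamma_2-g)(\gamma_1+g) \ , \qquad
\delta=\frac{3\alpha_1\alpha_2}{\kappa^2} \ .
\ee
Both theorems therefore apply whenever $\alpha_1<2\kappa/\sqrt3$. Under the same
condition Theorem 1 also covers the other viable family of ref.~\cite{D1}, an
exponential plus a positive constant.

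If the brane contains only radiation, then $\dc=0$ and the hair is always lost.
If it contains any dust, then $\dc=1/2$, and every solution loses its hair if and
only if
\be
\alpha_1\alpha_2\geq\frac{\kappa^2}{6} \ .
\ee

As an example, take $\alpha_1=\alpha_2=\kappa/\sqrt3$, for which the bulk was found
explicitly in ref.~\cite{D1} and is singular. Here $\delta=1$, and the solution
has $a_0\phi_0$ tending to a non-zero constant. Now keep its scalar profile on
one ingoing ray, and add any small amount of positive dark radiation. By
\eqref{small} a horizon appears. By Theorem 2(b), $a_0\phi_0\to0$, and the
Friedmann equation becomes
\be
H^2=\wm^2(2\rho+\rho^2)\left[1+o(a_0^{-2})\right]
+\frac{\wm^2a_\infty^4}{a_0^4}\left[1+o(1)\right]
\ee
as $a_0\to\infty$. The correction of order $\rho a_0^{-2}$ which is present in the
first order solution has disappeared. The same happens to the correction of order
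$\rho a_0^{-2\delta}$ whenever $\dc\leq\delta<2$. For $\delta<\dc$ it survives.

\section{Conclusions}
\label{sec conc}

Under the conditions \eqref{hyp}, the brane cosmologies of ref.~\cite{D1} lie on
the boundary of a much larger family, which has a free function in its initial
data and a time dependent bulk. Every member of this family expands for ever,
forms no naked singularity, and has a positive, non-increasing dark radiation
coefficient.

When $\ln W$ is convex with a minimum and the expansion decelerates, the bulk
becomes static at late times. All the solutions reach Schwarzschild--AdS if and
only if $\delta\geq(1-3\omega)/2$. The threshold has a simple interpretation,
although the proof does not rely on it. For $\delta<1$ the amplitude $\chi$ of the
hair acts as an oscillator. The black hole provides the restoring force, and the
region near the brane provides an inertia of order $a_0^{2-2\delta}$. The period
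in $\eta$ is then of order $a_0^{1-\delta}$, while the Hubble time is of order
$a_0^{1-\dc}$. The hair freezes when the period grows faster than the Hubble
time.

The results assume a flat, $Z_2$ symmetric brane with the matter coupling of
ref.~\cite{D1}, so energy is still exchanged with the bulk. They do not describe
the black hole interior or the past of the initial ray. I have not found a rate
for the convergence \eqref{final}, or shown that the hairy limit in Theorem 2(a)
is unique. The final state for superpotentials which violate the slope bound or
the convexity condition also remains open.

\end{document}
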